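\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rel}{\operatorname{Rel}}

\title{Valleys in greedoid polynomials and in $h$-vectors of Cohen--Macaulay domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the upper half of the $h$-vector of a directed branching greedoid can have any prescribed shape, even for planar digraphs that lack only one edge to be Eulerian. For Eulerian digraphs this is impossible, because their $h$-vectors are $h$-vectors of Cohen--Macaulay domains.

We also determine, up to an absolute constant, how badly unimodality can fail for standard graded Cohen--Macaulay domains: the supremum of the depths of valleys in degree $j$ lies between $\lfloor j/2\rfloor$ and $j/\ln 2$.
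\end{abstract}

\section{Introduction}

The greedoid polynomial $\lambda_{G,v_0}$ of a digraph $G$ refines the number of spanning arborescences rooted at $v_0$ \cite{BKL}. Its coefficients, read from the leading one, form the \emph{$h$-vector} of $(G,v_0)$. If $G$ arises from an undirected graph by replacing each edge with two opposite edges, then this is the $h$-vector of a cographic matroid, so it is log-concave by a theorem of Huh \cite{Huh}. If $G$ is Eulerian, then it is independent of the root \cite{PP,Chan}, and T\'othm\'er\'esz \cite{Toth} identified it with the $h^*$-vector of a polytope that has a unimodular triangulation. In particular, it is the $h$-vector of a standard graded Cohen--Macaulay domain.

Stanley \cite{St89} conjectured that $h$-vectors of such domains are log-concave, hence unimodal. Unimodality holds for Ehrhart rings of Gorenstein polytopes with the integer decomposition property (IDP) \cite{APP}. It fails for general IDP polytopes, as shown by Ferroni \cite{Fer}, and for general Gorenstein domains \cite{Gor}. Here we ask how large the failure can be, both for digraphs and for domains.

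For a positive sequence $h_0,\dots,h_s$ and $0<j<s$, define the \emph{valley depth} in degree $j$ as
\[
\frac{1}{h_j}\,\min\Big\{\max_{i<j}h_i,\ \max_{k>j}h_k\Big\}.
\]
The sequence is unimodal if and only if all its valley depths are at most $1$. The \emph{shape} of $h(t)=\sum h_it^i$ is $h(t)/h(1)$. Convergence of polynomials is meant coefficientwise. Our first result says that for digraphs, every shape occurs.

\begin{thm}\label{thm:digraph}
Let $m\ge1$, and let $p_0,\dots,p_m$ be positive reals with sum $1$. There is a sequence of simple planar rooted digraphs, each obtained from an Eulerian digraph by deleting one edge, whose $h$-polynomials have degree $2m$ and whose shapes converge to
\[
p_0t^m+p_1t^{m+1}+\dots+p_mt^{2m}.
\]
\end{thm}

Thus there can be any number of peaks, and the valley depth is unbounded already in degree $3$. For domains, the valley depth in a given degree is bounded, and we find its order of magnitude.

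\begin{thm}\label{thm:domain}
Fix a field and an integer $j\ge2$. Let $D(j)$ be the supremum of the valley depths in degree $j$ of the $h$-vectors of all standard graded Cohen--Macaulay domains over this field. Then
\[
\Big\lfloor \frac j2\Big\rfloor\ \le\ D(j)\ \le\ \frac1{2^{1/j}-1}\ <\ \frac{j}{\ln 2}.
\]
\end{thm}

The upper bound applies to Eulerian digraphs and to IDP polytopes. It is a short consequence of the analogues for field extensions of the sumset theorems of Pl\"unnecke and Kneser \cite{Lec,HLX,BSZ}.

The lower bound is a special case of Theorem \ref{thm:shape}: every positive rational shape with denominator $q$ is approached by Cohen--Macaulay monomial curves whose $h$-polynomials have degree only $q$. We first realize the shape by the growth of iterated sumsets in a finite cyclic group, and then lift the group to a curve.

We note that the classical inequalities for $h$-vectors of Cohen--Macaulay domains, due to Stanley and to Eisenbud and Harris (see \cite{St91}), compare sums of consecutive entries and do not bound valley depths. Eliahou and Mazumdar \cite{EM} related sumsets and Hilbert functions in the opposite direction, deducing sumset estimates from Macaulay's theorem.

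Our results do not settle the Eulerian case completely. We do not know whether the $h$-vector of an Eulerian digraph is always unimodal. The curves that we construct are not claimed to be projectively normal, and we also do not know whether valley depths of IDP polytopes are bounded by an absolute constant.

\section{Preliminaries}

\subsection{The greedoid polynomial and reachability}

Let $G=(V,E)$ be a digraph in which every vertex is reachable from the root $v_0$. Call $A\subseteq E$ \emph{spanning} if every vertex is reachable from $v_0$ using edges of $A$. The definition of the greedoid polynomial via the dual complex \cite{BKL} amounts to
\[
\lambda_{G,v_0}(x)=\sum_{A\text{ spanning}}(x-1)^{|A|-|V|+1}.
\]
The $h$-polynomial of $(G,v_0)$ is $h_G(t)=t^{|E|-|V|+1}\lambda_{G,v_0}(1/t)$.

Delete each edge independently with probability $t$, and let $\Rel_G(t)$ be the probability that the remaining set is spanning. The definitions give
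\begin{equation}\label{eq:rel}
\Rel_G(t)=\sum_{A\text{ spanning}}(1-t)^{|A|}t^{|E|-|A|}=(1-t)^{|V|-1}h_G(t).
\end{equation}
We use the following standard observation from percolation theory.

\begin{fact}\label{fact:pairs}
Fix some disjoint pairs of opposite edges. If the two edges of each pair are deleted together, with probability $t$ and independently of everything else, then the probability of obtaining a spanning set is still $\Rel_G(t)$.
\end{fact}

\begin{proof}
Find the reachable vertices by a search from $v_0$ that examines an edge only when its tail has been reached and its head has not. The search examines at most one edge of each pair, so it has the same distribution in the two models.
\end{proof}

\subsection{Cohen--Macaulay domains}

A graded algebra $R=\bigoplus_{i\ge0}R_i$ over a field $\Bbbk=R_0$ is \emph{standard graded} if it is generated by finitely many elements of $R_1$. If its Krull dimension is $d$, then its $h$-polynomial is defined by $\sum_i(\dim R_i)t^i=h_R(t)/(1-t)^d$.

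If $\Bbbk$ is infinite, then $R$ has a system of parameters $\theta_1,\dots,\theta_d\in R_1$. Given such a system, $R$ is Cohen--Macaulay if and only if it is a free module over $\Bbbk[\theta_1,\dots,\theta_d]$. In that case a homogeneous basis has exactly $h_i$ elements of degree $i$.

The Ehrhart ring of a lattice polytope is a Cohen--Macaulay domain \cite{Hoch}, and the numerator of its Hilbert series is the $h^*$-polynomial. It is standard graded exactly when the polytope is IDP, for instance when there is a unimodular triangulation.

\begin{thm}[\cite{Toth}]\label{thm:toth}
If $G$ is a connected Eulerian digraph, then $h_G$ is the $h^*$-polynomial of the root polytope of the oriented dual of its graphic matroid, and this polytope has a unimodular triangulation.
\end{thm}

\subsection{Products of subspaces in a field extension}

Let $L/K$ be a finite field extension. For $K$-subspaces $X,Y\subseteq L$, let $XY$ be the span of the products $xy$ with $x\in X$, $y\in Y$, and let $Y^0=K$. Dimensions are taken over $K$. The stabilizer $\{a\in L: aX\subseteq X\}$ of a nonzero subspace $X$ is a subfield of $L$.

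The following form of Kneser's theorem is due to Hou, Leung and Xiang for separable extensions, and to Bachoc, Serra and Z\'emor in general.

\begin{thm}[\cite{HLX,BSZ}]\label{thm:kneser}
If $X,Y\ne0$ and $F$ is the stabilizer of $XY$, then
\[
\dim XY\ge\dim X+\dim Y-\dim F.
\]
\end{thm}

We also need Lecouvey's linear version \cite{Lec} of Pl\"unnecke's inequality. We include the proof, which is that of Petridis \cite{Pet}.

\begin{lemma}\label{lem:plunnecke}
Let $X,W\neq0$, and let $\kappa=\dim XW/\dim X$. Suppose that $\dim YW\ge\kappa\dim Y$ for every subspace $Y\subseteq X$. Then $\dim XW^j\le\kappa^j\dim X$ for every $j\ge0$.
\end{lemma}

\begin{proof}
It suffices to show that $\dim XWC\le\kappa\dim XC$ for every subspace $C$. We use induction on $\dim C$, starting from $C=0$. Write $C=C'\oplus Kc$, and let $Y=\{x\in X: xc\in XC'\}$. Then $\dim XC=\dim XC'+\dim X-\dim Y$. Since $YWc\subseteq XWC'\cap XWc$, we have
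\begin{align*}
\dim XWC&\le\dim XWC'+\dim XW-\dim YW\\
&\le\kappa(\dim XC'+\dim X-\dim Y)=\kappa\dim XC.\qedhere
\end{align*}
\end{proof}

\section{Greedoid polynomials of arbitrary shape}

In this section we prove Theorem \ref{thm:digraph}. By a \emph{link} of length $k$ we mean a path of $k$ undirected edges, each replaced by a pair of opposite edges.

Let $N\ge2$. The digraph $G_N$ has a root $v_0$, vertices $u_0,\dots,u_m$, and the directed path
\[
u_m\to u_{m-1}\to\dots\to u_0\to v_0 .
\]
In addition it has the following $2m+1$ links, each with new inner vertices:
\begin{itemize}
\item for $0\le i\le m$, a link $S_i$ of length $\lceil N^{i+1}/p_i\rceil$ between $v_0$ and $u_i$;
\item for $1\le i\le m$, a link $T_i$ of length $N$ between $u_{i-1}$ and $u_i$.
\end{itemize}
This digraph is simple and planar, and adding the edge $v_0\to u_m$ makes it Eulerian. There are $m+1$ minimal ways of reaching $u_m$ through links, and each will account for one coefficient.

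\begin{proof}[Proof of Theorem \ref{thm:digraph}]
We compute $\Rel_{G_N}$ by Fact \ref{fact:pairs}, deleting the opposite edges of the links in pairs. Let $k_\ell$ be the length of the link $\ell$.

If a link loses two or more pairs, then one of its inner vertices is unreachable. The link $\ell$ stays intact with probability $(1-t)^{k_\ell}$, and it loses exactly one pair with probability $k_\ell\, t(1-t)^{k_\ell-1}$. In both of these cases, its inner vertices are reachable as soon as its two endpoints are.

For a set $J$ of links, let $P_J(t)$ be the probability that $u_0,\dots,u_m$ are all reachable using the links of $J$, taken to be intact, and the surviving edges among $u_m\to u_{m-1},\dots,u_1\to u_0$. The number of non-root vertices is $m+1+\sum_\ell(k_\ell-1)$, so \eqref{eq:rel} gives
\begin{equation}\label{eq:expansion}
\frac{h_{G_N}(t)}{\prod_\ell k_\ell}=\sum_J\frac{f_J(t)}{\prod_{\ell\in J}k_\ell},
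\qquad f_J(t)=t^{2m+1-|J|}(1-t)^{|J|-m-1}P_J(t).
\end{equation}
The function $f_J$ does not depend on $N$. It is a polynomial, because reaching all $u_i$ requires at least $m+1-|J|$ surviving path edges, and each of these contributes a factor $1-t$ to $P_J$. Since $\deg P_J\le m$, we have $\deg f_J\le 2m$.

Let $J_i=\{S_i,T_{i+1},\dots,T_m\}$ for $0\le i\le m$. We claim that $P_J=0$ unless $J$ contains some $J_i$. Indeed, let $r\ge0$ be minimal with $T_{r+1},\dots,T_m\in J$. No path edge enters $\{u_r,\dots,u_m\}$, and no link $T_i\in J$ joins this set to its complement. Hence if $P_J\ne0$, then $S_i\in J$ for some $i\ge r$, and $J\supseteq J_i$.

For $J=J_i$, the vertices $u_i,\dots,u_m$ are reached through links, and the others need precisely the $i$ edges of the path $u_i\to\dots\to u_0$. Thus $P_{J_i}=(1-t)^i$. As $|J_i|=m-i+1$, we get
\[
f_{J_i}(t)=t^{m+i},\qquad \frac1{\prod_{\ell\in J_i}k_\ell}=(p_i+o(1))\,N^{-m-1}\quad(N\to\infty).
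\]
Every link has length at least $N$. So if $J$ properly contains some $J_i$, then the weight of $f_J$ in \eqref{eq:expansion} is $O(N^{-m-2})$. Therefore
\[
\frac{N^{m+1}}{\prod_\ell k_\ell}\,h_{G_N}(t)\longrightarrow\sum_{i=0}^mp_it^{m+i}.
\]
The shapes have the same limit, and since $p_m>0$, the degree is exactly $2m$ for large $N$.
\end{proof}

\section{A bound for Eulerian digraphs, using field extensions}

In this section we prove the upper bound of Theorem \ref{thm:domain}, in the following stronger form.

\begin{prop}\label{prop:bound}
Let $(h_0,\dots,h_s)$ be the $h$-vector of a standard graded Cohen--Macaulay domain $R$. Then for $1\le j\le s$,
\[
h_j\ \ge\ (2^{1/j}-1)\,\min\{h_0+\dots+h_{j-1},\ h_j+\dots+h_s\}.
\]
\end{prop}

We may assume that $R$ has positive dimension. First we interpret the partial sums of the $h$-vector.

\begin{lemma}\label{lem:field}
There are a finite field extension $L/K$ and a $K$-subspace $W\subseteq L$ with $1\in W$ and $W^s=L$, such that $\dim W^j=h_0+\dots+h_j$ for $0\le j\le s$.
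\end{lemma}

\begin{proof}
Replacing $\Bbbk$ by a rational function field $\Bbbk(u)$ preserves the hypotheses and the $h$-vector, so we may assume that $\Bbbk$ is infinite. Take a linear system of parameters $\theta_1,\dots,\theta_d$ and a homogeneous basis $\mathcal B$ of $R$ over $\Bbbk[\theta_1,\dots,\theta_d]$.

The degree zero part of $R[\theta_1^{-1}]$ is a domain. It is free over the polynomial ring $\Bbbk[\theta_2/\theta_1,\dots,\theta_d/\theta_1]$, with basis $\{b/\theta_1^{\deg b}:b\in\mathcal B\}$. Tensoring with the fraction field $K$ of this polynomial ring gives a finite dimensional domain $L$ over $K$, that is, a field.

Let $W$ be the $K$-span of $R_1/\theta_1$. Since $R$ is standard graded, $W^j$ is the $K$-span of $R_j/\theta_1^j$. This is the span of the basis elements with $\deg b\le j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Take $L/K$ and $W$ from Lemma \ref{lem:field}, and put $H=\dim W^{j-1}$ and $e=\dim L$. Among the nonzero subspaces $X\subseteq W^{j-1}$, choose one that minimizes $\kappa=\dim XW/\dim X$. Then $\kappa\le1+h_j/H$, so Lemma \ref{lem:plunnecke} gives
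\begin{equation}\label{eq:growth}
\Big(1+\frac{h_j}H\Big)^j\ \ge\ \frac{\dim XW^j}{\dim X}.
\end{equation}
If $XW^j=L$, then the right-hand side is at least $e/H$.

Suppose that $XW^j\ne L$, and let $F$ be the stabilizer of $XW^j$. Then $FW^{j-1}\ne FW^j$. Otherwise this space would contain $1$ and be stable under multiplication by $W$, so it would be $L$, and so would $XW^j=XFW^j$. Both spaces are vector spaces over $F$, hence
\[
\dim FW^j-\dim F\ \ge\ \dim FW^{j-1}\ \ge\ H.
\]
Theorem \ref{thm:kneser}, applied to $X$ and $FW^j$, now gives $\dim XW^j\ge\dim X+H\ge2\dim X$.

In both cases the right-hand side of \eqref{eq:growth} is at least $1+x$, where $x=\min\{H,e-H\}/H\in[0,1]$. By concavity, $(1+x)^{1/j}\ge1+(2^{1/j}-1)x$, and the proposition follows.
\end{proof}

\begin{coroll}
For the $h$-vector of a connected Eulerian digraph, and for the $h^*$-vector of an IDP polytope, the valley depth in degree $j$ is less than $j/\ln2$.
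\end{coroll}

\begin{proof}
Combine Proposition \ref{prop:bound}, applied to the Ehrhart ring, with Theorem \ref{thm:toth} and the inequality $2^{1/j}-1>(\ln 2)/j$.
\end{proof}

In particular, the deleted edge in Theorem \ref{thm:digraph} cannot be dispensed with.

\begin{ex}
Take two vertices joined by $k$ edges in each direction. Then $\Rel_G=1-t^k$, so all entries of the $h$-vector are $1$. Hence the factor $2^{1/j}-1$ in Proposition \ref{prop:bound} cannot be replaced by anything larger than $1/j$, even for Eulerian digraphs.
\end{ex}

\section{Monomial curves with valleys of linear depth}

By Proposition \ref{prop:bound}, a shape with a deep valley can only occur in a high degree. We now show that a degree of that order suffices.

\begin{thm}\label{thm:shape}
Let $p_1,\dots,p_m$ be positive integers with sum $q\ge2$, and let $s\ge q$. Over any field, there is a sequence of two-dimensional standard graded Cohen--Macaulay domains, generated by monomials, whose $h$-polynomials have degree $s$ and whose shapes converge to
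\[
\frac1q\big(p_1t^{s-m+1}+p_2t^{s-m+2}+\dots+p_mt^{s}\big).
\]
\end{thm}

Let $\Gamma$ be a finite abelian group, and let $A\subseteq\Gamma$ be a generating set containing $0$. The \emph{length} $d(g)$ of $g\in\Gamma$ is the least number of elements of $A$, with repetitions allowed, whose sum is $g$. The \emph{growth polynomial} is $\gamma_A(t)=\sum_{g\in\Gamma}t^{d(g)}$. Theorem \ref{thm:shape} follows at once from the next two lemmas.

\begin{lemma}\label{lem:group}
With the notation of Theorem \ref{thm:shape}, there is a sequence of finite cyclic groups with generating sets whose growth polynomials have degree $s-1$ and whose shapes converge to $\frac1q\sum_{i=1}^mp_it^{s-1-m+i}$.
\end{lemma}

\begin{lemma}\label{lem:lift}
Let $A\ni0$ generate a finite cyclic group, and let $D=\deg\gamma_A$. There is a sequence of two-dimensional standard graded Cohen--Macaulay domains, generated by monomials, whose $h$-polynomials have degree $D+1$ and whose shapes converge to $t\gamma_A(t)/\gamma_A(1)$.
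\end{lemma}

For the first lemma, we take the product of $\Z_q$ with a large group, chosen so that almost all elements above a given residue have the same prescribed length.

\begin{proof}[Proof of Lemma \ref{lem:group}]
Let $\tau(0)\le\dots\le\tau(q-1)$ be the sequence that takes the value $s-1-m+i$ exactly $p_i$ times, and extend it periodically to all nonnegative integers. Since every $p_i$ is positive,
\begin{equation}\label{eq:tau}
\tau(z+1)\le\tau(z)+1\qquad\text{for all }z\ge0.
\end{equation}
Together with $\tau(q-1)=s-1\ge q-1$, this gives $\tau(z)\ge z$ for $0\le z<q$.

Call a pair $(a,b)$ of nonnegative integers \emph{small} if $a+b<\tau(b)$. There are finitely many small pairs. By \eqref{eq:tau}, decreasing either coordinate of a small pair gives a small pair.

For each small pair $(a',b')$, take a grid with $a'+1$ rows and $b'+1$ columns. Let $Y$ be the disjoint union of the sets of cells of these grids. A subset of $Y$ has \emph{type $0$} if it consists of one row of each grid, and \emph{type $1$} if it consists of one column of each grid. The grid of $(a',b')$ can be covered by $a$ rows and $b$ columns, with repetitions allowed, if and only if $a>a'$ or $b>b'$. Since the small pairs are closed downwards, we conclude:
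\begin{quote}
$(*)$ The set $Y$ is a union of $a$ sets of type $0$ and $b$ sets of type $1$ if and only if $(a,b)$ is not small.
\end{quote}

Choose distinct primes $n_y>q$ for $y\in Y$. The group
\[
\Gamma=\Z_q\times\prod_{y\in Y}\Z_{n_y}
\]
is cyclic. Let $A$ consist of the elements $(\varepsilon,x)$ such that $\varepsilon\in\{0,1\}$ and the support of $x$ is contained in a set of type $\varepsilon$. Note that $0\in A$.

Take $(z,x)\in\Gamma$ with $0\le z<q$. The pair $(\tau(z)-z,\,z)$ is not small. By $(*)$, we can write $(z,x)$ as a sum of $\tau(z)-z$ elements of $A$ with $\varepsilon=0$ and $z$ elements with $\varepsilon=1$. Hence $A$ generates $\Gamma$, and $d(z,x)\le\tau(z)$.

Now suppose that every coordinate of $x$ is nonzero, and that $(z,x)$ is a sum of $a$ elements of $A$ with $\varepsilon=0$ and $b$ elements with $\varepsilon=1$. Then $b\equiv z\pmod q$, and the supports of the summands cover $Y$. By $(*)$, we have $a+b\ge\tau(b)=\tau(z)$. Hence $d(z,x)=\tau(z)$ for such $x$.

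It follows that $\deg\gamma_A=s-1$. As the primes tend to infinity, the proportion of vectors $x$ with no zero coordinate tends to $1$. So the shape of $\gamma_A$ tends to $\frac1q\sum_{z=0}^{q-1}t^{\tau(z)}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let the group be $\Z_n$, and represent the nonzero elements of $A$ by integers in $\{1,\dots,n-1\}$. For an integer $r\ge D$, put
\[
c=rn,\qquad M=2r+2,\qquad N=Mn=2(c+n),
\]
and
\[
S=\{0,n,2n,\dots,N\}\ \cup\ \{c+a,\ c+a+n:\ a\in A\setminus\{0\}\}.
\]
Let $R=\Bbbk[x^iy^{N-i}:i\in S]\subseteq\Bbbk[x,y]$, with the generators placed in degree one. This is a two-dimensional standard graded domain. The monomials of $R_j$ are the $x^iy^{jN-i}$ with $i$ in the $j$-fold sumset $jS$.

We describe $jS$ one residue class at a time. Fix $g\in\Z_n$, and put $d=d(g)$. Consider nonzero elements $a_1,\dots,a_\ell\in A$ whose integer sum $\sigma$ represents $g$, so that $\ell\ge d$. For $j\ge\ell$, take the sums of $j$ elements of $S$ whose nonzero residues are exactly $a_1,\dots,a_\ell$. These sums are all the integers of class $g$ in the interval $[\alpha,\,jN-\beta]$, where
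\[
\alpha=\ell c+\sigma,\qquad\beta=\ell c+\ell n-\sigma .
\]
Both $\alpha$ and $\beta$ lie in $[\ell c,\ \ell(c+n)]$.

Let $\alpha_g$ and $\beta_g$ be the least values of $\alpha$ and of $\beta$ over the choices with $\ell=d$. For $j\ge d$, all the intervals with $\ell=d$ contain the point $d(c+n)$, so their union is $[\alpha_g,\,jN-\beta_g]$. The intervals with $\ell>d$ lie inside this union, because $(d+1)c\ge d(c+n)$. For $j<d$, the class $g$ does not meet $jS$, and the interval $[\alpha_g,\,jN-\beta_g]$ is empty as well, because
\[
\alpha_g+\beta_g\ge2dc>(d-1)N .
\]
Thus for every $j\ge0$, the elements of $jS$ of class $g$ are exactly the integers of class $g$ in $[\alpha_g,\,jN-\beta_g]$.

We have $\alpha_g\equiv g$ and $\beta_g\equiv-g\pmod n$. Hence $\delta_g=(dN-\alpha_g-\beta_g)/n$ is an integer, and $0\le\delta_g\le2d\le M-2$. By the previous paragraph, the monomials of $R$ whose $x$-exponent has class $g$ are precisely
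\[
x^{\alpha_g+na}\,y^{\beta_g+nb}\qquad\text{with } a,b\ge0,\quad a+b\equiv\delta_g\pmod M .
\]
They span a free module over $\Bbbk[x^N,y^N]$, whose basis is given by the pairs with $a,b<M$. Of these basis elements, $\delta_g+1$ have $a+b=\delta_g$ and degree $d$. The other $M-\delta_g-1\ge1$ have $a+b=\delta_g+M$ and degree $d+1$.

Summing over $g$, we see that $R$ is free over $\Bbbk[x^N,y^N]$, so it is Cohen--Macaulay, and
\[
h_R(t)=\sum_{g\in\Z_n}t^{d(g)}\big((\delta_g+1)+(M-\delta_g-1)\,t\big).
\]
This polynomial has degree $D+1$. Since $\delta_g\le2D$, we get $h_R(t)/M\to t\gamma_A(t)$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
For $i<j<k$, Proposition \ref{prop:bound} gives $h_j\ge(2^{1/j}-1)\min\{h_i,h_k\}$, which is the upper bound.

For the lower bound, let $p=\lfloor j/2\rfloor$, and apply Theorem \ref{thm:shape} to the sequence $(p,1,p)$ with $s=j+1\ge2p+1$. The ratios $h_{j-1}/h_j$ and $h_{j+1}/h_j$ of the resulting domains both converge to $p$.
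\end{proof}

\begin{remark}
Theorem \ref{thm:domain} shows that a sublinear bound on the valley depths of Eulerian digraphs cannot follow from the Cohen--Macaulay and domain properties alone, even together with the toric structure. A proof would have to use more about the root polytope, such as normality or total unimodularity.
\end{remark}

\end{document}
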